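\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Lie}{\mathcal{L}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\Tr}{Tr}

\title{Critical contact metrics, invariant vector fields and entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the classification, due to Hozoori and to Mitsumatsu, Peralta-Salas and Slobodeanu, of the closed contact 3-manifolds whose Dirichlet energy has a minimizer. The proof starts from the definition of the energy and rests on a one-line identity, applied twice. It uses neither the Levi-Civita connection nor any theorem of hyperbolic dynamics. We also compute the infimum of the energy for every contact form, which recovers Hozoori's entropy formula in the Anosov case.
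\end{abstract}

\section{Introduction}

A standard way to single out a metric among those adapted to a geometric structure is to minimize an energy. For a contact form $\alpha$ with Reeb vector field $X$, Chern and Hamilton \cite{ch} proposed to measure how far an adapted metric $g$ is from being invariant under the Reeb flow. Their {\em Dirichlet energy} $\En(g)$ is a constant multiple of the squared $L^2$ norm of the {\em torsion} $\tau=\Lie_Xg$. Blair \cite{blc} studied an equivalent functional.

\begin{question}[Chern-Hamilton]
For which contact manifolds $(M,\alpha)$ does $\En$ have a minimizer in the space $\mathcal{M}(\alpha)$ of contact metrics?
\end{question}

\noindent\fbox{\parbox{0.97\textwidth}{\textbf{Conventions:} $M$ is a closed connected oriented 3-manifold with a positive contact form $\alpha$. Forms and metrics are $C^\infty$. We write $X$ for the Reeb vector field, $X^t$ for its flow, $\xi=\ker\alpha$, $\Omega=\alpha\wedge d\alpha$ and $V=\int_M\Omega$.}}
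\vskip0.4cm

Tanno \cite{tanno} found the Euler-Lagrange equation of $\En$ in 1989, and Deng \cite{deng} computed the second variation in 1991. In 1995, Rukimbira \cite{ruk} showed that a contact form admitting a metric with $\tau=0$ is a limit of generalized Boothby-Wang fibrations. In 2005, Perrone \cite{per} related critical metrics of nowhere vanishing torsion to projectively Anosov flows. The question was then answered by Hozoori \cite[Theorem~1.2]{hoz} and, independently, by Mitsumatsu, Peralta-Salas and Slobodeanu \cite{mps}. See \cite{dgmp} for a cosymplectic analogue. Our main purpose is to give a simpler proof of their theorem.

\begin{theorem}[Theorem~\ref{class}]\label{introclass}
The Dirichlet energy of $(M,\alpha)$ has a minimizer if and only if one of the following holds:

(i) $(M,\alpha)$ is equivariantly approximated by generalized Boothby-Wang fibrations (the case $\|\tau\|\equiv0$);

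(ii) $(M,\alpha)$ is smoothly strictly contactomorphic to an algebraic Anosov contact manifold (the case $\|\tau\|\equiv C>0$).

\noindent Moreover, every critical contact metric is a global minimizer.
\end{theorem}

\begin{remark}
The word ``equivariantly'' means that the approximating circle actions lie in one torus (Definition~\ref{bwdef}). It is absent from the statement in \cite{hoz}. With it, (i) is equivalent to the existence of a contact metric with $\tau=0$, which is the case meant in \cite{hoz} and is the formulation used in \cite{mps}. It strengthens the ``only if'' direction, and Appendix~\ref{app} shows that the ``if'' direction is false without it.
\end{remark}

The proofs in \cite{hoz} and \cite{mps} both begin with Tanno's equation and Perrone's computation of the Levi-Civita connection in an eigenframe. To see that $\|\tau\|$ is constant, both produce an invariant surface by Sard's theorem and exclude it by a hyperbolicity argument, which in \cite{mps} passes through bi-contact structures and projectively Anosov flows. The algebraic model is then obtained in \cite{hoz} from the rigidity theorem of Green and Foulon \cite{green,foulon}, and in \cite{mps} by carrying out Green's argument. For minimality, \cite{hoz} quotes Deng, while \cite{mps} computes the energy of a general contact metric.

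We replace these steps as follows. Write $\tau=2g(A\cdot,\cdot)$ on $\xi$. A short trace computation shows that $A$ is invariant under the Reeb flow when $g$ is critical. Any invariant section $Y$ of $\xi$ then satisfies
$$X\cdot g(AY,Y)=2|AY|^2,$$
and integration over $M$ gives $AY=0$. Taking for $Y$ the Hamiltonian vector field of $\Tr A^2$ shows that $\|\tau\|$ is constant. Taking for $Y$ the $\xi$-component of the bracket of the unit eigenvectors of $A$ gives the relations of $\mathfrak{sl}(2,\R)$. Minimality takes one more integration. Beyond calculus on manifolds, we quote only two textbook facts about Lie group actions, both stated in Section~\ref{s3}.

The simplification comes from writing the Euler-Lagrange equation as $\Lie_XA=0$ and from the identity above. The equation is equivalent to Tanno's. The second use of the identity is an integrated form of Green's argument as presented in \cite{mps}. The torus argument for (i) is Rukimbira's, and bounding the energy below by an expansion rate is an idea from \cite{hoz}. All of these steps are proved in full here.

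The second main result of \cite{hoz} also has a short proof, valid for every contact form. Let $\chi\geq0$ be the top Lyapunov exponent of the Reeb flow. As in \cite{hoz}, let $\mathtt{h}_\Omega(X)$ be $V$ times the entropy of the probability measure $\Omega/V$.

\begin{theorem}[Theorem~\ref{inf}]\label{introinf}
For every $(M,\alpha)$,
$$\inf_{g\in\mathcal{M}(\alpha)}\En(g)=\int_M\chi^2\,\Omega.$$
If the Reeb flow is Anosov, the infimum equals $\mathtt{h}_\Omega^2(X)/V$, and it is attained if and only if $(M,\alpha)$ is algebraic.
\end{theorem}

The Anosov case is \cite[Theorem~1.4]{hoz}. Our minimizing family comes from the barycenter construction of Bochi and Navas \cite{bn}. Kawan \cite{kawan} also uses barycenters of metrics to approximate Lyapunov exponents.

\vskip0.3cm
Section~\ref{s2} contains the notation and the first variation. In Section~\ref{s3} we show that the two families of examples have minimizers, and in Section~\ref{s4} that there are no others, which completes the proof of Theorem~\ref{introclass}. Theorem~\ref{introinf} is proved in Section~\ref{s5}.

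\section{Contact metrics and the first variation of energy}\label{s2}

\subsection{Contact metrics and their torsion}

Let $\omega=\frac12d\alpha|_\xi$, so that $\alpha([Y,Z])=-2\omega(Y,Z)$ for sections $Y,Z$ of $\xi$. The Reeb flow preserves $\alpha$, $\xi$, $\omega$ and $\Omega$. In particular, $\Lie_X$ acts on tensors of the bundle $\xi$, and
\begin{equation}\label{stokes}
\int_M(X\cdot f)\,\Omega=0\qquad\text{for every smooth function }f.
\end{equation}

\begin{definition}
A Riemannian metric $g$ is a {\em contact metric} if $X$ is a unit normal to $\xi$ and $\omega$ is an area form of $g|_\xi$. The last condition is equivalent to
$$g(v,w)=\omega(\phi v,w)\qquad(v,w\in\xi)$$
for an endomorphism $\phi$ of $\xi$ with $\phi^2=-I$, which is then a rotation by a right angle.
\end{definition}

Put $h=\frac12\Lie_X\phi$ and $A=h\phi$. Differentiating $\phi^2=-I$ gives $h\phi=-\phi h$, so $h=\phi A$. The torsion satisfies $\tau(X,\cdot)=0$, and on $\xi$ we have
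\begin{equation}\label{tau}
(\Lie_Xg)(v,w)=2\omega(hv,w)=2g(Av,w).
\end{equation}
Hence $A$ is symmetric. It anticommutes with $\phi$, so its eigenvalues are $\pm\lambda$ for a function $\lambda\geq0$, and
$$h^2=A^2=\lambda^2I.$$
The function $\lambda^2=\frac12\Tr A^2$ is smooth, and $\|\tau\|=2\lambda$ in the operator norm. We normalize the energy as in \cite[Section~2.2]{hoz}:
$$\En(g)=\int_M\lambda^2\,\Omega.$$

\subsection{Critical metrics}

A contact metric $g$ is {\em critical} if the derivative of $\En$ at $g$ vanishes along every smooth path in $\mathcal{M}(\alpha)$. Minimizers are critical.

\begin{lemma}\label{el}
If $g$ is critical, then $\Lie_XA=0$.
\end{lemma}

\begin{proof}
Let $B$ be a traceless endomorphism field of $\xi$. Since $e^{sB}$ preserves $\omega$, the tensors $\phi_s=e^{sB}\phi e^{-sB}$ define a path of contact metrics. Denote the derivative at $s=0$ by a prime. Then $\phi'=[B,\phi]$, so $h'=\frac12[\Lie_XB,\phi]+[B,h]$. As $\Tr(h[B,h])=0$,
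$$(\lambda^2)'=\Tr(hh')=\tfrac12\Tr\big((\phi h-h\phi)\Lie_XB\big)=-\Tr(A\,\Lie_XB).$$
Applying \eqref{stokes} to $\Tr(AB)$ gives
$$0=\En'=\int_M\Tr\big((\Lie_XA)B\big)\,\Omega.$$
Since $\Tr\Lie_XA=X\cdot\Tr A=0$, we may take for $B$ the $g$-adjoint of $\Lie_XA$. This forces $\Lie_XA=0$.
\end{proof}

\begin{remark}
Exponential paths of contact metrics are a standard tool \cite[Chapter~10]{bl}. The identities $\nabla X=-\phi-\phi h$ and $\nabla_X\phi=0$ of \cite{bl} give $\Lie_XA=(\nabla_Xh)\phi+2h$, so Lemma~\ref{el} is a form of Tanno's equation $\nabla_Xh=2h\phi$. We will not use this.
\end{remark}

\section{The two families of examples}\label{s3}

\subsection{Boothby-Wang fibrations and their limits}

A {\em generalized Boothby-Wang fibration} is a contact manifold whose Reeb flow is a circle action, of any period. Its orbits are the fibers of a Seifert fibration.

\begin{definition}\label{bwdef}
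We say that $(M,\alpha)$ is {\em equivariantly approximated by generalized Boothby-Wang fibrations} if there are a smooth action of a torus $\T$ on $M$ and $\T$-invariant contact forms $\alpha_n$, converging to $\alpha$ in $C^\infty$, whose Reeb vector fields $X_n$ generate circle subgroups of $\T$.
\end{definition}

Every generalized Boothby-Wang fibration qualifies, with $\T=S^1$ and $\alpha_n=\alpha$. We will use the Myers-Steenrod theorem \cite{ms}: {\em the isometry group of a closed Riemannian manifold is a compact Lie group acting smoothly.}

\begin{proposition}[cf. Rukimbira \cite{ruk}]\label{bw}
There is a contact metric with $\tau=0$ if and only if $(M,\alpha)$ is equivariantly approximated by generalized Boothby-Wang fibrations.
\end{proposition}

\begin{proof}
If $\Lie_Xg=0$, the closure of the Reeb flow in the isometry group is a torus $\T$. It preserves $X$, and hence $\alpha=g(X,\cdot)$. In its Lie algebra, choose generators $X_n$ of circle subgroups with $X_n\to X$. For large $n$, the forms $\alpha_n=\alpha/\alpha(X_n)$ are $\T$-invariant contact forms, and they converge to $\alpha$. Since $\alpha_n(X_n)=1$ and $\iota_{X_n}d\alpha_n=\Lie_{X_n}\alpha_n=0$, the Reeb vector field of $\alpha_n$ is $X_n$.

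Conversely, given $\T$ and $\alpha_n$, the limit $\alpha$ is $\T$-invariant, and $X=\lim X_n$ lies in the finite-dimensional space of generators of the action. Average an inner product on $\xi$ over $\T$, and multiply it by the unique positive function that makes $\omega$ its area form. The resulting contact metric is $\T$-invariant, so $\tau=0$.
\end{proof}

\subsection{Algebraic Anosov contact manifolds}\label{s32}

An {\em $SL_2$-triple with constant $c>0$} on a contact manifold is a frame $(X,e_u,e_s)$, where $X$ is the Reeb vector field and $e_u,e_s$ are sections of $\xi$, such that
\begin{equation}\label{sl2}
[X,e_u]=-c\,e_u,\qquad[X,e_s]=c\,e_s,\qquad[e_u,e_s]=2X.
\end{equation}
These are the relations of $\mathfrak{sl}(2,\R)$. The basis used in \cite{hoz} is $X,(e_s\pm e_u)/\sqrt2$.

The models are the quotients $\Gamma\backslash G$ of $G=\widetilde{SL}(2,\R)$ by cocompact discrete subgroups, with a left-invariant frame satisfying \eqref{sl2} and the contact form dual to $X$ in this frame. They include the geodesic flows of closed oriented surfaces of curvature $-c^2$.

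\begin{definition}
An {\em algebraic Anosov contact manifold} is a contact manifold with a finite cover that is smoothly strictly contactomorphic to one of these models.
\end{definition}

Equivalently, some finite cover carries an $SL_2$-triple. Indeed, by the Lie-Palais theorem \cite{palais}, {\em a finite-dimensional Lie algebra of vector fields on a closed manifold integrates to a smooth right action of the corresponding simply connected Lie group.} For an $SL_2$-triple on a closed connected manifold, this action has open orbits and discrete stabilizers. The manifold is therefore a single orbit $\Gamma\backslash G$. This identification respects the frames, and hence the contact forms.

\begin{proposition}\label{alg}
If a finite cover of $(M,\alpha)$ carries an $SL_2$-triple with constant $c$, then $\En$ attains its minimum on $\mathcal{M}(\alpha)$, and the minimum is $c^2V$.
\end{proposition}

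\begin{proof}
On the cover, \eqref{sl2} gives $X^t_*e_u=e^{ct}e_u$ and $X^t_*e_s=e^{-ct}e_s$. The lines $\R e_u$ and $\R e_s$ thus consist of the vectors whose length tends to $0$ as $t\to-\infty$ and as $t\to+\infty$, respectively. By this description they descend to smooth invariant line bundles $E^{uu}$ and $E^{ss}$ on $M$. For $v\in E^{uu}$ with lifts $a_1e_u,\dots,a_ke_u$, put $N(v)=\sum|a_i|$. This norm satisfies $N(X^t_*v)=e^{ct}N(v)$.

Choose local sections $v_u$ of $E^{uu}$ and $v_s$ of $E^{ss}$ with $N(v_u)=1$ and $\omega(v_s,v_u)=1$. They are unique up to a common sign. We have $[X,v_u]=-cv_u$, and the invariance of $\omega$ gives $[X,v_s]=cv_s$. Declaring $(X,v_u,v_s)$ orthonormal defines a contact metric on $M$. By \eqref{tau} it has $A=\mathrm{diag}(c,-c)$, so its energy is $c^2V$.

Now let $g$ be any contact metric. The $g$-length $|v_u|$ is a smooth positive function on all of $M$, and by \eqref{tau},
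$$X\cdot\ln|v_u|=\frac{g(Av_u,v_u)}{|v_u|^2}-c\leq\lambda-c.$$
By \eqref{stokes} and the Cauchy-Schwarz inequality, $cV\leq\int_M\lambda\,\Omega\leq\sqrt{V\En(g)}$.
\end{proof}

\section{Critical contact metrics and their classification}\label{s4}

In the three lemmas below, $g$ is a critical contact metric, so $\Lie_XA=0$ by Lemma~\ref{el}. The first is the key observation, and the other two apply it.

\begin{lemma}\label{key}
If $Y$ is a smooth section of $\xi$ with $[X,Y]=0$, then $\lambda Y=0$.
\end{lemma}

\begin{proof}
Both $Y$ and $AY$ commute with $X$, so \eqref{tau} gives
$$X\cdot g(AY,Y)=2g(A^2Y,Y)=2\lambda^2|Y|^2.$$
The left side has integral zero by \eqref{stokes}.
\end{proof}

\begin{lemma}\label{const}
The function $\lambda$ is constant.
\end{lemma}

\begin{proof}
The smooth function $f=\lambda^2=\frac12\Tr A^2$ satisfies $X\cdot f=0$. Define a section $Y$ of $\xi$ by $\omega(Y,\cdot)=df|_\xi$. The flow preserves $\omega$ and $f$, so it preserves $Y$. By Lemma~\ref{key}, $f\,df$ vanishes on $\xi$. It also vanishes on $X$. Thus $d(f^2)=0$.
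\end{proof}

\begin{lemma}\label{triple}
If $\lambda>0$, then $M$ or a double cover of $M$ carries an $SL_2$-triple with constant $\lambda$.
\end{lemma}

\begin{proof}
Locally, choose a unit section $e_u$ of $\xi$ with $Ae_u=\lambda e_u$, and put $e_s=\phi e_u$. Then $Ae_s=-\lambda e_s$ and $\omega(e_s,e_u)=1$. The pair is smooth and unique up to a common sign, so it is globally defined on $M$ or on a double cover.

The flow preserves $A$ and hence its eigenlines, so $[X,e_u]$ is a multiple of $e_u$. By \eqref{tau},
$$0=X\cdot g(e_u,e_u)=2\lambda+2g([X,e_u],e_u).$$
Thus $[X,e_u]=-\lambda e_u$, and in the same way $[X,e_s]=\lambda e_s$.

The vector field $Y=[e_u,e_s]-2X$ does not depend on the common sign, so it is defined on $M$. It lies in $\xi$, because $\alpha([e_u,e_s])=2\omega(e_s,e_u)=2$. The Jacobi identity gives
$$[X,Y]=[-\lambda e_u,e_s]+[e_u,\lambda e_s]=0.$$
By Lemma~\ref{key}, $Y=0$. This is the last relation in \eqref{sl2}.
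\end{proof}

We can now answer the Chern-Hamilton question.

\begin{theorem}\label{class}
The Dirichlet energy of $(M,\alpha)$ has a minimizer if and only if one of the following holds:

(i) $(M,\alpha)$ is equivariantly approximated by generalized Boothby-Wang fibrations (the case $\|\tau\|\equiv0$);

(ii) $(M,\alpha)$ is smoothly strictly contactomorphic to an algebraic Anosov contact manifold (the case $\|\tau\|\equiv C>0$).

\noindent Moreover, every critical contact metric is a global minimizer.
\end{theorem}

\begin{proof}
Let $g$ be critical, for instance a minimizer. By Lemma~\ref{const}, $\|\tau\|=2\lambda$ is constant. If $\lambda=0$, then (i) holds by Proposition~\ref{bw}, and $\En(g)=0$ is the minimum. If $\lambda>0$, then (ii) holds by Lemma~\ref{triple} and Section~\ref{s32}, and $\En(g)=\lambda^2V$ is the minimum by Proposition~\ref{alg}. Conversely, Propositions~\ref{bw} and~\ref{alg} provide a minimizer in cases (i) and (ii), respectively.
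\end{proof}

\section{Energy optimization and Lyapunov exponents}\label{s5}

We now turn to the infimum of $\En$, whether or not it is attained. Given a contact metric $g$ and $T>0$, let
$$\ell_T(p)=\frac1T\ln\big\|X^T_*|_{\xi_p}\big\|.$$
This is nonnegative, since the flow preserves $\omega$. We use three classical facts from ergodic theory.

(1) The limit $\chi=\lim_{T\to\infty}\ell_T$ exists $\Omega$-almost everywhere, is invariant under the flow, and does not depend on $g$ (Oseledets \cite{os}).

(2) The entropy is given by $\mathtt{h}_\Omega(X)=\int_M\chi\,\Omega$ (Pesin \cite{pesin}).

(3) A smooth volume preserving Anosov flow on a closed connected manifold is ergodic (Anosov \cite{anosov}).

The next lemma is a smooth, pointwise version of the construction of Bochi and Navas \cite{bn}.

\begin{lemma}\label{bary}
For every contact metric $g$ and every $T>0$, there is a contact metric $g_T$ whose torsion eigenvalue $\lambda_T$ satisfies $\lambda_T\leq\ell_T$ everywhere.
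\end{lemma}

\begin{proof}
The inner products on $\xi_p$ with area form $\omega$ form a hyperbolic plane $\mathbb{H}_p\cong SL(2,\R)/SO(2)$. A tangent vector at $q\in\mathbb{H}_p$ has the form $2q(S\cdot,\cdot)$, with $S$ traceless and $q$-symmetric. We scale the hyperbolic metric so that the length of this vector is the nonnegative eigenvalue of $S$. The geodesics through $q$ are $t\mapsto q(e^{tS}\cdot,e^{tS}\cdot)$, so $d(q,q')=\ln\max_{v\neq0}(|v|_{q'}/|v|_q)$. The curve $\gamma_p(t)=((X^t)^*g)|_{\xi_p}$ therefore satisfies
$$d(\gamma_p(0),\gamma_p(T))=T\ell_T(p).$$

In a hyperbolic plane, $\exp_q^{-1}$ is 1-Lipschitz, and $q\mapsto\frac12d(q,y)^2$ is smooth, with gradient $-\exp_q^{-1}y$ and Hessian at least $I$ (see \cite{karcher}). Hence the proper function
$$q\longmapsto\frac12\int_0^Td(q,\gamma_p(t))^2\,dt$$
has Hessian $H\geq T\cdot I$ and a unique critical point $g_T(p)$, the barycenter of $\gamma_p|_{[0,T]}$. By the implicit function theorem, $g_T(p)$ is smooth in $p$, so it defines a contact metric.

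Pullback by $X^s$ is an isometry $\mathbb{H}_{X^s(p)}\to\mathbb{H}_p$ taking $\gamma_{X^s(p)}(t)$ to $\gamma_p(s+t)$. Thus $m(s)=((X^s)^*g_T)|_{\xi_p}$ is the barycenter of $\gamma_p|_{[s,s+T]}$, that is,
$$\int_s^{s+T}\exp_{m(s)}^{-1}\gamma_p(t)\,dt=0.$$
Differentiating at $s=0$ gives
$$Hm'(0)=\exp_{m(0)}^{-1}\gamma_p(T)-\exp_{m(0)}^{-1}\gamma_p(0).$$
The right side has length at most $T\ell_T(p)$, so $|m'(0)|\leq\ell_T(p)$. Finally, $m'(0)=(\Lie_Xg_T)|_{\xi_p}$ has length $\lambda_T(p)$ by \eqref{tau}.
\end{proof}

\begin{theorem}\label{inf}
For every $(M,\alpha)$,
$$\inf_{g\in\mathcal{M}(\alpha)}\En(g)=\int_M\chi^2\,\Omega.$$
If the Reeb flow is Anosov, the infimum equals $\mathtt{h}_\Omega^2(X)/V$, and it is attained if and only if $(M,\alpha)$ is algebraic.
\end{theorem}

\begin{proof}
Let $g$ be any contact metric. By \eqref{tau}, $\frac{d}{dt}\ln|X^t_*v|\leq\lambda(X^t(p))$ for $0\neq v\in\xi_p$. Hence
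$$0\leq\ell_T\leq\frac1T\int_0^T\lambda\circ X^t\,dt\leq\max\lambda.$$
Lemma~\ref{bary}, the Cauchy-Schwarz inequality and the invariance of $\Omega$ give
$$\inf\En\leq\En(g_T)\leq\int_M\ell_T^2\,\Omega\leq\En(g).$$
Letting $T\to\infty$, dominated convergence yields $\inf\En\leq\int_M\chi^2\,\Omega\leq\En(g)$. Since $g$ is arbitrary, the formula follows.

If the flow is Anosov, facts (1)--(3) give $\chi=\mathtt{h}_\Omega(X)/V$ almost everywhere, and hence the stated value. An Anosov flow preserves no Riemannian metric, so the last assertion follows from Theorem~\ref{class}.
\end{proof}

\begin{remark}
Hozoori \cite[Question~1.5]{hoz} asks whether $\inf\En=\mathtt{h}_\Omega^2(X)/V$ for every contact form. By Theorem~\ref{inf} and fact (2), the difference of the two sides is $\int_M(\chi-\mathtt{h}_\Omega(X)/V)^2\,\Omega$. So the equality holds exactly when $\chi$ is constant almost everywhere.
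\end{remark}

\appendix
\section{Approximation without equivariance}\label{app}

This appendix is not used in the proofs above. It shows that case (i) has to be read as in Definition~\ref{bwdef}. The argument is an instance of the Anosov-Katok conjugation method \cite{ak}, in the Baire category form of Fathi and Herman \cite{fh}. See \cite{agz} for Reeb flows on $S^3$ obtained from that method.

\begin{proposition}
Some contact form on $S^3$ is a $C^\infty$ limit of generalized Boothby-Wang fibrations and has no minimizer of $\En$.
\end{proposition}

\begin{proof}
For $a\in\R_{>0}^2$, consider on $S^3\subset\mathbb{C}^2$ the contact form
$$\beta_a=\frac{r_1^2d\theta_1+r_2^2d\theta_2}{a_1r_1^2+a_2r_2^2}.$$
Its Reeb flow $(e^{ia_1t}z_1,e^{ia_2t}z_2)$ lies in the torus $\T^2$ of coordinate rotations. Let $\mathcal{B}$ be the $C^\infty$ closure, among positive contact forms, of the generalized Boothby-Wang forms $\psi^*\beta_a$, where $a$ is rational and $\psi$ is an orientation preserving diffeomorphism. It is closed in an open subset of a Fr\'echet space, so it is a Baire space. It contains $\psi^*\beta_b$ for all $b\in\R^2_{>0}$. Let $F_k\subset\mathcal{B}$ be the closed set of forms whose Reeb flow satisfies $\|X^t_*\|\leq k$ everywhere and for all $t$, in the round metric.

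Suppose that $F_k$ has an interior point. We may take it to be $\psi^*\beta_a$ with $a$ rational. If a diffeomorphism $\sigma$ preserves $\beta_a$, then $\psi^*\sigma^*\beta_b\in F_k$ for some $b$ near $a$ with $b_1/b_2$ irrational. The Reeb flow of $\beta_b$ is dense in $\T^2$. So there is a constant $K$, depending only on $k$ and $\psi$, with
\begin{equation}\label{bound}
\|(\sigma^{-1}R\sigma)_*\|\leq K\qquad\text{for all }R\in\T^2\text{ and all }\sigma\text{ preserving }\beta_a.
\end{equation}

Let $X$ now be the Reeb vector field of $\beta_a$. Choose an orbit with $z_1z_2\neq0$, a rotation $R$ that moves it off itself, and an $X$-invariant tubular neighborhood $W\cong S^1\times D^2$ of it with $R(W)\cap W=\emptyset$. The form $d\beta_a$ descends to an area form on the orbit space $D^2$. Take a compactly supported function $f$ on the open disk $D^2$ with a nondegenerate saddle, lift it to $W$, and define $Y\in\ker\beta_a$ by $\iota_Yd\beta_a=-df$.

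By Cartan's formula, the flow $\sigma_s$ of $fX+Y$ preserves $\beta_a$. It is supported in $W$ and covers the Hamiltonian flow of $f$, so its derivative over the saddle is unbounded as $s\to\infty$. On $W$ we have $\sigma_s^{-1}R\sigma_s=R\sigma_s$, which contradicts \eqref{bound}.

Thus every $F_k$ is nowhere dense, and some $\alpha\in\mathcal{B}$ lies in no $F_k$, $k\in\mathbb{N}$. Its Reeb flow preserves no Riemannian metric, so (i) fails by Proposition~\ref{bw}. Case (ii) fails because $S^3$ is not covered by $\widetilde{SL}(2,\R)$. By Theorem~\ref{class}, there is no minimizer.
\end{proof}

\end{document}
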